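\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\sh}{\hat s}
\newcommand{\eps}{\epsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\renewcommand{\Re}{\mathrm{Re}}

\title{Bremsstrahlung corrections to the forward-backward asymmetries in
$b\to X_s\ell^+\ell^-$ to all orders at leading $n_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite bremsstrahlung corrections to the forward-backward asymmetries in
$b\to X_s\ell^+\ell^-$ are known at ${\cal O}(\alpha_s)$. We extend them to
${\cal O}(\alpha_s^2n_f)$ and to all higher terms $\alpha_s^{n+1}n_f^n$, with
exact dependence on the dilepton and charm masses. The calculation covers the
operators $O_1$, $O_2$, $O_7,\dots,O_{10}$ and gives the complete leading-$n_f$
distribution of the asymmetry at non-zero hadronic mass. The result is a
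convergent integral over explicit rational kernels and one-loop functions.
At $q^2=0$ we obtain the chromomagnetic term to all orders in closed form.
Its ${\cal O}(\alpha_s^2\beta_0)$ part is about 70\% of the first-order one.
We also find that the published finite ${\cal O}(\alpha_s)$ terms require an
overall change of sign.
\end{abstract}

\section{Introduction}

The inclusive decay $B\to X_s\ell^+\ell^-$ tests the standard model at the loop
level and has small hadronic uncertainties below the charmonium resonances. Its
forward-backward asymmetry is especially useful, since the position of the zero
measures the ratio of two Wilson coefficients.

The next-to-next-to-leading logarithmic (NNLL) virtual corrections to the
asymmetry, together with the infrared singular bremsstrahlung, were obtained in
\cite{AAGW1,ABGH,GHIY}. Asatrian, Asatryan, Hovhannisyan and Poghosyan
\cite{AAHP} added the finite ${\cal O}(\alpha_s)$ bremsstrahlung. It comes from
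the interference of $O_8$ and $O_{1,2}$ with $O_{10}$ and is described by two
functions, $t_{810}$ and $t_{210}$. Later analyses use these functions
\cite{HHL}. The corresponding terms in the dilepton spectrum are given in
\cite{AAGW2}.

Beyond first order, only the $O_9$--$O_{10}$ interference is well known, because
it follows from $b\to u\ell\bar\nu$. There the hadronic tensor is available to
all orders at leading $n_f$ \cite{GGR} and in full through
${\cal O}(\alpha_s^3)$ \cite{CCGM}. For $O_7$, the hadronic mass spectrum, which
determines the effect of the experimental cuts, is known at
${\cal O}(\alpha_s)$ \cite{HHJL}. At the next order it is known at leading power
in the region of small hadronic mass \cite{BBHL}. Tree-level
$b\to sq\bar q\ell^+\ell^-$ contributions with at least one four-quark operator
were computed in \cite{HQV}. That work does not include charm loops, or the
interference of $O_{7,8}$ with $O_{10}$. In $B\to X_s\gamma$, the
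${\cal O}(\alpha_s^2\beta_0)$ bremsstrahlung terms have been calculated and are
sizable \cite{LLMW,MP}.

Here we calculate all bremsstrahlung contributions of order
$\alpha_s^{n+1}n_f^n$ to the asymmetry, differential in the hadronic mass. To
our knowledge the terms with $n\ge1$ are new for $O_1$, $O_2$, $O_7$ and $O_8$.
We use the massive-gluon method of \cite{SV,BBB}, as was done for related decays
in \cite{GGR,LLMW}, and take the off-shell charm-loop vertices from
\cite{AAGW1}. We do not calculate the purely virtual corrections of the same
order, which contribute only at zero hadronic mass.

Section 2 fixes the framework and section 3 states the results. Section 4
contains their derivation, the comparison with earlier work and numerical
examples.

\section{The Theoretical Framework}

We work with the Hamiltonian
\begin{equation}
{\cal H}_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}
\Big(\sum_{i=1}^6C_iO_i+\sum_{i=7}^{10}\tilde C_i\tilde O_i\Big)
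\end{equation}
in the basis of \cite{AAGW1}. The relevant operators are
\begin{align}
O_1&=(\bar s_L\gamma_\mu T^ac_L)(\bar c_L\gamma^\mu T^ab_L),&
O_2&=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu b_L),\nonumber\\
\tilde O_7&=\frac{e\,m_b}{16\pi^2}\,\bar s_L\sigma^{\mu\nu}b_R\,F_{\mu\nu},&
\tilde O_8&=\frac{g_sm_b}{16\pi^2}\,\bar s_L\sigma^{\mu\nu}T^ab_R\,G^a_{\mu\nu},\\
\tilde O_9&=\frac{e^2}{16\pi^2}(\bar s_L\gamma_\mu b_L)(\bar\ell\gamma^\mu\ell),&
\tilde O_{10}&=\frac{e^2}{16\pi^2}(\bar s_L\gamma_\mu b_L)
(\bar\ell\gamma^\mu\gamma_5\ell),\nonumber
\end{align}
with $D_\mu=\partial_\mu+ieQA_\mu+ig_sT^aA^a_\mu$. As in \cite{AAHP}, we neglect
$V_{us}^*V_{ub}$, $m_s$, $m_\ell$ and the gluonic corrections to
$O_3,\dots,O_6$. Final states with charm are not part of $X_s$. The one-loop
matrix elements proportional to those of $\tilde O_{7,8,9}$ are absorbed in
$\tilde C_{7,8,9}$, which are thus the coefficients $\tilde C_i^{\rm mod}$ of
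\cite{AAGW2}. Powers of $\alpha_s$ and $n_f$ refer to matrix elements, at fixed
Wilson coefficients.

We set $m_b=1$, write $\sh=q^2$ for the squared dilepton mass, and take
$0<\sh<4m_c^2$. With $n_f$ massless flavors and the $\overline{\rm MS}$
coupling, we define
\begin{equation}
\bar C=C_2-\frac{C_1}6,\qquad a=\frac{\beta_0\alpha_s(\mu)}{4\pi},\qquad
L_\mu=\frac53+\ln\mu^2 .
\end{equation}
For $\beta_0=-2n_f/3$ our formulae give the exact coefficients of
$\alpha_s^{n+1}n_f^n$. Putting $\beta_0=11-2n_f/3$ gives the usual
large-$\beta_0$ estimate of the full corrections.

A charm loop that emits a gluon with $k^2=\kappa$, with or without a photon with
$(q+k)^2=w$, is described by the one-loop functions
\begin{align}
\{I_w,I_s,I_\kappa\}&=8\int_{x_i\ge0}
\frac{dx_1dx_2\;\{x_1x_2,\;x_2x_3,\;x_1x_3\}}
{m_c^2-x_1x_2w-x_2x_3\sh-x_1x_3\kappa-i0},\qquad x_3=1-x_1-x_2,\label{I}\\
\Pi&=-\frac23-4\int_0^1d\xi\,\xi(1-\xi)
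\ln\frac{m_c^2-\xi(1-\xi)\kappa-i0}{\mu^2}.\label{Pi}
\end{align}
At $\kappa=0$ the functions of \cite{AAHP} are
$\bar\Delta_{23}=\frac12(w-\sh)I_w$ and
$\bar\Delta_{27}=\frac12(w-\sh)(I_w+I_s)$.

\section{Leading-$n_f$ results for the forward-backward asymmetries}

Let $z$ be the cosine of the angle between the $\ell^+$ and the $b$ quark in the
dilepton rest frame. The normalized and the unnormalized asymmetry have the
common numerator
\begin{equation}
N(\sh)=\int_{-1}^1dz\,{\rm sgn}(z)\,\frac{d^2\Gamma}{d\sh\,dz}.
\end{equation}
At lowest order,
\begin{equation}\label{Born}
N=-3N_0(1-\sh)^2\,\Re\big[(\sh\tilde C_9+2\tilde C_7)\tilde C_{10}^*\big],\qquad
N_0=\Big(\frac{\alpha_{\rm em}}{4\pi}\Big)^2
\frac{G_F^2m_b^5|V_{ts}^*V_{tb}|^2}{48\pi^3}.
\end{equation}

Let $u$ be the squared invariant mass of the final partons,
$0\le u\le u_m=(1-\sqrt{\sh})^2$. We introduce
\begin{equation}
\sigma=1+\sh-u,\qquad\lambda=\sqrt{\sigma^2-4\sh},\qquad
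q_\pm=\tfrac12(\sigma\mp\lambda),\qquad P_\pm=1-q_\pm,
\end{equation}
so that $q_+q_-=\sh$ and $P_+P_-=u$. For $x,y,\rho\ge0$ with $x+y+\rho=1$ we put
\begin{gather}
\kappa=\rho u,\qquad w=xq_++yq_-+\rho,\qquad t=xq_-+yq_++\rho\sh,\nonumber\\
\tau=1-t,\qquad\bar y=1-y,\qquad Q_-=1-\bar yP_- .\label{kin}
\end{gather}
All the dynamics is contained in seven rational kernels:
\begin{align}
F_9&=\frac y{P_-}+\frac{2xP_+Q_-}{\tau P_-}
+\frac{xP_+}{\tau^2}\big(\bar y^2P_-^2+xyu-2Q_-\big),\nonumber\\
F_7&=q_-\Big[\frac y{P_-}+\frac{xP_+}\tau\Big(\frac2{P_-}+y\Big)
-\frac{xP_+(2+\kappa)}{\tau^2}\Big],\nonumber\\
F_8&=\frac{x\bar yu}\tau-\frac{xP_+Q_-}t\Big(1-\frac{2\kappa}\tau\Big)
+\frac{q_-}{1-u}\Big[\frac{xu}\tau-(x+y)P_+\Big],\nonumber\\
4F_w&=y(q_-P_+-\bar yq_+P_-)
+\frac{xu}\tau\big[q_-(\rho P_+-y)+q_+(y-\bar yP_-)\big],\label{F}\\
2F_s&=P_+(y+x\bar y+xQ_-)+\frac{xu}\tau(\rho P_+Q_--1-\bar y),\nonumber\\
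2F_\kappa&=-yq_+-\frac{xq_-P_+}{P_-}
+\frac{xP_+}\tau\big[q_-(2-Q_-)-q_+Q_-\big],\nonumber\\
F_P&=\frac{xP_+}\tau+\frac{xP_+Q_-}t\Big(\frac\kappa\tau-\frac{q_-}{P_-}\Big)
+\frac{q_+}{1-u}\Big(\frac{xP_+Q_-}\tau+y\Big).\nonumber
\end{align}
They enter through the combinations
\begin{align}
F_2&=-2\,(I_wF_w+\sh I_sF_s+\kappa I_\kappa F_\kappa)+\kappa\Pi F_P,\label{F2}\\
K&=-3\sh\tilde C_9F_9-6\tilde C_7F_7+2\tilde C_8F_8+\bar CF_2 .\label{K}
\end{align}
For any kernel $F$, let $F^A$ be $F$ minus the same expression with
$(x,q_+,P_+)\leftrightarrow(y,q_-,P_-)$. This exchange leaves $\kappa$, $w$ and
$t$ unchanged. We define $W(\rho)=\lambda\int_0^{1-\rho}dx\,F^A$, and
coefficients $B_n[F]$ by
\begin{equation}\label{B}
\sum_{n\ge0}B_n[F]\frac{\eta^n}{n!}=
\frac{\sin\pi\eta}{\pi\eta}\Big(\frac{e^{L_\mu}}u\Big)^{\eta}
\Big[W(0)-\eta\int_0^1d\rho\,\frac{W(\rho)-W(0)}{\rho^{1+\eta}}\Big].
\end{equation}
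In particular,
\begin{equation}\label{B1}
B_0=W(0),\qquad
B_1=(L_\mu-\ln u)W(0)-\int_0^1\frac{d\rho}\rho\,[W(\rho)-W(0)].
\end{equation}

Our main result is that for $u>0$, and to all orders at leading $n_f$,
\begin{equation}\label{main}
\boxed{\;\frac{dN}{du}=N_0\,\frac{2\alpha_s}{3\pi}\sum_{n\ge0}a^n\,
\Re\big(\tilde C_{10}^*\,B_n[K]\big)\;}
\end{equation}
This determines the part of the asymmetry that is removed by any upper cut on
the hadronic mass. The $\tilde C_9$ term is known from \cite{GGR} and is
included for completeness.

The $\tilde C_8$ and $\bar C$ terms can be integrated down to $u=0$. In the
normalization of Eq.~(9) of \cite{AAHP}, the finite bremsstrahlung correction
becomes
\begin{gather}
\Delta N=N_0(1-\sh)^2\,\frac{2\alpha_s}{3\pi}\sum_{n\ge0}a^n\,
\Re\Big[\tilde C_{10}^*\big(\tilde C_8\,t_{810}^{(n)}
+\bar C\,t_{210}^{(n)}\big)\Big],\label{DN}\\
t_{810}^{(n)}=\frac2{(1-\sh)^2}\int_0^{u_m}du\,B_n[F_8],\qquad
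t_{210}^{(n)}=\frac1{(1-\sh)^2}\int_0^{u_m}du\,B_n[F_2].\label{tn}
\end{gather}

The $F_\kappa$ and $F_P$ terms in (\ref{F2}) have no counterpart at
${\cal O}(\alpha_s)$. The latter is the charm penguin with the photon emitted
from the $b$ or $s$ quark. Its explicit scale dependence,
$d\Pi/d\ln\mu=4/3$, matches the mixing of $O_{1,2}$ into $O_4$. It is removed by
the replacement $\bar C\Pi\to\bar C\Pi-4\pi C_4/\alpha_s$, which adds the
light-quark part of $O_4$. As explained in \cite{LLMW}, the $n_f$ dependence of
the penguin term should not be extrapolated to the full $\beta_0$.

For $O_8$ the function $W$ is elementary. With $A=1-\sh+u$, $E=1-\sh-u$ and
$H=E-\sh A$,
\begin{align}
W_8(\rho)&=(1-\rho)c_0
+\frac{c_1}\lambda\ln\frac{q_-(1-\rho P_+)}{q_+(1-\rho P_-)}
+\frac{c_2}\lambda\ln\frac{P_++\rho q_+P_-}{P_-+\rho q_-P_+},\label{W8}\\
c_0&=-A-\frac{H-\rho\lambda^2}{1-u},\qquad
c_1=\sh(A-2\kappa)(1-2\kappa),\nonumber\\
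c_2&=uA+\kappa(E+2H+4\sh\kappa)+\frac{uE+\kappa\sh A}{1-u}.\nonumber
\end{align}
The integral in (\ref{B1}) therefore gives only logarithms and dilogarithms, and
$t_{810}^{(1)}(\sh)$ is a single integral over them. In the limit $\sh\to0$ all
orders are generated by
\begin{gather}
\sum_{n\ge0}t_{810}^{(n)}(0)\frac{\eta^n}{n!}
=2e^{\eta L_\mu}\frac{\sin\pi\eta}{\pi\eta}
\Big[\frac{3+\eta}{2-\eta}\,m(\eta)
-\frac{5-2\eta-\eta^2}{(1-\eta)^2(2-\eta)^2}\Big],\label{gen}\\
m(\eta)=\sum_{j\ge0}\Big[\frac{j!\,\Gamma(2-\eta)}{\Gamma(j+3-\eta)}\Big]^2 .
\nonumber
\end{gather}
The first two coefficients are
\begin{equation}\label{t01}
t_{810}^{(0)}(0)=\pi^2-\frac{23}2,\qquad
t_{810}^{(1)}(0)=L_\mu\,t_{810}^{(0)}(0)+24\zeta_3-\frac{\pi^2}6-32 .
\end{equation}
In the same limit, the $O_7$--$O_{10}$ interference, which dominates
(\ref{main}) there, is given by
\begin{align}
B_0[F_7]&=-\frac7{2u}+\frac72+u-g\ln u,\qquad
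g=\frac2u+2-\frac u{1-u},\nonumber\\
B_1[F_7]&=(L_\mu-\ln u)B_0[F_7]-\frac5{4u}+\frac74-\frac u2
+\Big(\frac2u-\frac{u^2}{1-u}\Big)\ln u\nonumber\\
&\quad+g\Big[\Li(1-u)+\frac12\ln^2u\Big].\label{B7}
\end{align}

Finally, our $t_{210}^{(0)}(\sh)$ is exactly minus the function printed in
Eq.~(11) of \cite{AAHP}. Likewise, $t_{810}^{(0)}(0)$ is minus the value of
Eq.~(10) of that paper. We show below that our sign is the one required by the
published decay rates.

\section{The details of the calculation and numerical results}

\paragraph{Contributing diagrams.}
Only interferences with $\tilde O_{10}$ are odd in $z$. Consider a cut diagram
of order $\alpha_s^{n+1}$ with $n$ light-quark loops. It contains $2n+2$ powers
of $g_s$, including the one in $\tilde O_8$. Color conservation requires at
least two gluon vertices on each light loop, and two on the line that carries
the weak vertices. This uses up all powers of $g_s$, so the diagram contains one
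gluon line with a chain of $n$ bubbles.

If the photon couples to a bubble, that loop has one photon and two gluon
vertices. Its contribution is odd under $q\leftrightarrow\bar q$ and drops out
of a distribution in $\sh$, $u$ and $z$, whether or not the loop is cut. For
$u>0$ the chain must be cut, so it connects the amplitude with its conjugate.
We therefore need only the amplitudes for
$b(p)\to s(p')\,g^*(k)\,\gamma^*(q)$.

The renormalized chain multiplies the gluon propagator by
\[
\big\{-a[\ln(-k^2-i0)-L_\mu]\big\}^n
=a^n\,\partial_\eta^n\big[e^{\eta L_\mu}(-k^2-i0)^{-\eta}\big]_{\eta=0}.
\]
The sum of its $q\bar q$ and one-gluon cuts is its discontinuity
\cite{SV,BBB,GGR}. Thus $\delta(k^2)$ in the phase space is replaced by
\begin{equation}\label{cut}
a^n\,\partial_\eta^n\Big[-\frac{\sin\pi\eta}\pi\,e^{\eta L_\mu}
\kappa^{-1-\eta}\Big]_{\eta=0},
\end{equation}
where the distribution in brackets is continued from $\eta<0$.

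\paragraph{Kinematics.}
We work in the $b$ rest frame, with components $V_\pm=V^0\pm V^3$,
$V_\perp=V^1+iV^2$ and $\bar V_\perp=V^1-iV^2$. The hadronic momentum $P=p-q$
points along the third axis, so $q$ and $P$ have the components $q_\pm$ and
$P_\pm$ of section 3. We write
\[
p'_+=xP_+=\chi_+^2,\qquad p'_-=yP_-=\chi_-^2,\qquad
p'_\perp=-k_\perp=r=\chi_+\chi_- .
\]
With $Q=p-k$ one finds $k^2=\kappa$, $(q+k)^2=w$ and $Q^2=t$, as in
(\ref{kin}). We shall use
\begin{equation}\label{ids}
k_-=\bar yP_-,\quad Q_\pm=1-k_\pm,\quad\kappa=k_+k_--r^2,\quad
\tau=k_++k_--\kappa,\quad t=Q_+Q_--r^2 .
\end{equation}
At fixed $\sh$, the integration over $q$ has a measure proportional to
$\lambda\,du$. The $sg^*$ phase space is
$(8\pi)^{-1}dx\,dy\,\delta(\rho-\kappa/u)$.

The $z$-odd term receives contributions only from the two transverse
polarizations of the lepton pair. They enter with opposite signs and with a
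weight that depends only on $\sh$ \cite{LLST}. A rotation by $\pi$ about the
first axis exchanges these polarizations and the components $+$ and $-$. It is
therefore enough to compute the polarization that is allowed at lowest order.
The difference of the two is then $F^A$.

\paragraph{Amplitudes.}
Let $e$ and $\eps$ be the polarization vectors of the outgoing photon and gluon,
with $e\cdot p=e\cdot q=0$. After removing $g_sT^a$ and common factors, the
amplitude that multiplies the axial lepton current is $\tilde C_{10}M_9$. The
one that multiplies the vector current is
\begin{equation}\label{amp}
\tilde C_9M_9+\frac1{\sh}\Big[2\tilde C_7M_7+2Q_d\tilde C_8M_8
+\bar C\,(Q_uM_T+Q_d\kappa\Pi M_P)\Big],
\end{equation}
with $Q_u=2/3$ and $Q_d=-1/3$. Here $\kappa\Pi\slashed\eps L$ is the penguin
vertex of Eq.~(9) of \cite{AAGW1} after $\overline{\rm MS}$ subtraction, and
$L,R$ are the chiral projectors. Between $\bar u_s$ and $u_b$, and with
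$S=\frac12[\slashed\eps,\slashed k]$, the Feynman rules and the Dirac equation
give
\begin{align}
M_9&=\Big[\frac{\slashed\eps\slashed P\slashed e}u
-\frac{\slashed e(2p\!\cdot\!\eps-\slashed k\slashed\eps)}\tau\Big]L,&
M_7&=\Big[\frac{\slashed\eps\slashed P\slashed e\slashed q}u
-\frac{\slashed e\slashed q(2p\!\cdot\!\eps-\slashed k\slashed\eps)}\tau\Big]R,
\nonumber\\
M_8&=\Big[\frac{\slashed e\slashed QS}t-\frac{S\slashed e\slashed q}{1-u}\Big]R,&
M_P&=\Big[\frac{\slashed e\slashed Q\slashed\eps}t
-\frac{\slashed\eps\slashed e\slashed q}{1-u}\Big]L .
\end{align}
Since $M_9$ vanishes for $\eps=k$, we may sum over gluon polarizations with
$-g^{\mu\nu}$ and drop terms proportional to $k\cdot\eps$ in the other
amplitude.

The charm triangle $M_T$ is given in Eqs.~(10)--(13) of \cite{AAGW1}. Let
$E(a,b,c)=\frac12(\slashed a\slashed b\slashed c-\slashed c\slashed b\slashed a)$.
In four dimensions and in terms of (\ref{I}), those equations read
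\begin{align}
M_T={}&I_w\big[(q\!\cdot\!k+\sh)E(e,\eps,k)-(q\!\cdot\!k+\kappa)E(e,\eps,q)
-(k\!\cdot\!e)E(\eps,k,q)+(q\!\cdot\!\eps)E(e,k,q)\big]L\nonumber\\
&+\sh I_sE(e,\eps,k)L-\kappa I_\kappa E(e,\eps,q)L .
\end{align}
Define $Z$ by $E(e,\eps,k)L=\slashed ZL$. Each $E(a,b,c)L$ is proportional to
$\varepsilon_{abc\mu}\gamma^\mu L$. The Schouten identity for
$e,\eps,k,q,\gamma$, contracted with $k+q$, then turns the coefficient of $I_w$
into $(Z\cdot q)(\slashed k+\slashed q)L$. Between the spinors this equals
$(Z\cdot q)R$. Hence $M_T=I_wM_w+\sh I_sM_s+\kappa I_\kappa M_\kappa$, with
\begin{equation}
M_w=(Z\cdot q)R,\qquad M_s=\slashed ZL,\qquad M_\kappa=-E(e,\eps,q)L .
\end{equation}

\paragraph{Spin sums.}
In the chiral representation a vector $V$ corresponds to the matrices
\[
{\sf V}=\begin{pmatrix}V_-&-\bar V_\perp\\-V_\perp&V_+\end{pmatrix},\qquad
\bar{\sf V}=\begin{pmatrix}V_+&\bar V_\perp\\V_\perp&V_-\end{pmatrix}.
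\]
We have
$\bar u_s\slashed a\slashed b\slashed c\cdots u_b
=(-\chi_-,\chi_+)\,\bar{\sf a}\,{\sf b}\,\bar{\sf c}\cdots\xi_b$,
where $\xi_b$ is the Pauli spinor of the $b$ quark. Each amplitude is thus a
two-component row acting on $\xi_b$. Up to a factor $\sqrt2$, the required
photon polarization is
$\bar{\sf e}=-{\sf e}=\big(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\big)$.
The lowest-order row is then $(\sqrt{1-\sh},0)$. With the abbreviations
\begin{gather*}
h=\chi_+\eps_--\chi_-\bar\eps_\perp,\qquad
S_0=\tfrac12(k_-\eps_+-k_+\eps_-+r\bar\eps_\perp-r\eps_\perp),\\
S_1=r\eps_++k_+\bar\eps_\perp,\qquad S_2=r\eps_-+k_-\eps_\perp,\qquad
S_3=r\eps_-+k_-\bar\eps_\perp,
\end{gather*}
matrix multiplication gives
\begin{align}
M_9&=\Big(\frac h{P_-}-\frac{\chi_+}\tau(Q_-\eps_++\eps_--r\eps_\perp),\;\;
\frac{\chi_+S_3}\tau\Big),\nonumber\\
M_7&=q_-\Big(\frac h{P_-}-\frac{\chi_+}\tau(\eps_++Q_+\eps_--r\eps_\perp),\;\;
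-\frac{\chi_+S_1}\tau\Big),\nonumber\\
M_8&=\Big(\frac{\chi_+}t(Q_-S_0-rS_2)+\frac{q_-(\chi_-S_1+\chi_+S_0)}{1-u},\;\;
\frac{\chi_+}t(Q_-S_1+rS_0)\Big),\nonumber\\
M_P&=\Big(\frac{\chi_+}t(Q_-\eps_+-r\eps_\perp)+\frac{q_+h}{1-u},\;\;
\frac{\chi_+}t(Q_-\bar\eps_\perp-r\eps_-)\Big),\label{rows}\\
M_w&=\tfrac14(q_-S_1-q_+S_3)\,(-\chi_-,\;\chi_+),\nonumber\\
M_s&=\tfrac12\big(\chi_+(k_+\eps_--k_-\eps_+)-\chi_-S_1,\;\;-\chi_+S_3\big),
\nonumber\\
M_\kappa&=\tfrac12\big(\chi_+q_-\eps_+-q_+h,\;\;\chi_+q_-\bar\eps_\perp\big).
\nonumber
\end{align}

Take a form $d_1\eps_++d_2\eps_-+d_3\eps_\perp+d_4\bar\eps_\perp$ with real
$d_i$. Contracting any linear form in $\eps$ with its conjugate, using
$-g^{\mu\nu}$, gives twice the value of that linear form at
$(\eps_+,\eps_-,\eps_\perp,\bar\eps_\perp)=(-d_2,-d_1,d_3,d_4)$. For the two
components of $M_9$ these vectors are
\begin{equation}
v_1=\Big(\frac{\chi_+}\tau-\frac{\chi_+}{P_-},\;\frac{\chi_+Q_-}\tau,\;
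\frac{\chi_+r}\tau,\;-\frac{\chi_-}{P_-}\Big),\qquad
v_2=\frac{\chi_+}\tau\,(-r,\,0,\,0,\,k_-).
\end{equation}
The sum over spins and gluon polarizations is therefore
\begin{equation}\label{Fdef}
\sum M_iM_9^*=2F_i,\qquad F_i=(M_i)_1\big|_{\eps=v_1}+(M_i)_2\big|_{\eps=v_2}.
\end{equation}
At $\eps=v_1$ we have
\begin{gather*}
h=\frac{\chi_+^2Q_-}\tau+y,\qquad S_0=\chi_+\Big(\frac{k_-}\tau-1\Big),\qquad
S_1=\chi_-\Big(\frac{\chi_+^2}\tau-\frac{P_+}{P_-}\Big),\\
S_2=\frac{\chi_+r}\tau,\qquad
S_3=\chi_-\Big(\frac{\chi_+^2Q_-}\tau-\bar y\Big).
\end{gather*}
At $\eps=v_2$ we have $S_0=0$, $S_1=\chi_+\kappa/\tau$ and
$S_3=\chi_+k_-^2/\tau$. Inserting these values in (\ref{rows}) and using
(\ref{ids}) gives the kernels (\ref{F}). For $F_8$ and $F_P$ one needs the
following consequences of (\ref{ids}):
\[
Q_-(k_-+\kappa)-r^2=tk_-+2\kappa Q_-,\qquad
Q_-(1+k_-)-r^2=t+Q_-(\tau+\kappa).
\]

It remains to fix the normalization. At lowest order the hadronic phase space is
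$2\pi\delta(u)$, and its integral with $\lambda\,du$ and the squared row is
$2\pi(1-\sh)^2$. By (\ref{Born}), a term in (\ref{amp}) is thus weighted with
$-3\sh N_0/2\pi$. Gluon emission supplies $4\pi\alpha_sC_F$, the factor $1/8\pi$
from the phase space and the factor 2 in (\ref{Fdef}). The product is
$-3\sh N_0\cdot2\alpha_s/3\pi$, and $-3\sh$ times (\ref{amp}) produces the
combination (\ref{K}). Integrating (\ref{cut}) against $W(\kappa/u)$ gives
(\ref{B}), because $-\eta\int_0^1d\rho\,\rho^{-1-\eta}=1$. This establishes
(\ref{main}).

\paragraph{Convergence.}
Put $x=(1-\rho)\xi$ and $y=(1-\rho)(1-\xi)$. Then $t\ge\sh$, $1-u\ge\sh$, and
\[
\tau=(1-\rho)\tau_0+\rho(1-\sh)\ge\tau_0=\xi P_-+(1-\xi)P_+\ge u .
\]
All kernels are therefore smooth for $u>0$. For $w\ge\sh+\kappa$ the denominator
in (\ref{I}) has no stationary point inside the simplex. The only singularities
of the loop functions are then the square-root branch points at $w=4m_c^2$ and
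$\kappa=4m_c^2$. It follows that $W(\rho)-W(0)={\cal O}(\sqrt\rho)$, so every
$B_n$ is finite.

For $F_8$ and $F_2$ this bound is uniform as $u\to0$. Indeed, $F_8$, $F_w$,
$F_s$, $\kappa F_\kappa$ and $\kappa F_P$ all have the form $R_1+R_2u/\tau$,
where the only denominators in $R_{1,2}$ are $t$ and $1-u$. Moreover,
\[
\frac u\tau\le1,\qquad
\int_0^1d\xi\,\Big|\partial_\rho\frac u\tau\Big|
\le\int_0^1d\xi\,\frac u{\tau_0^2}=1 .
\]
Hence $B_n={\cal O}(\ln^nu)$ for these two kernels. The integrals (\ref{tn})
converge in four dimensions, and (\ref{DN}) follows.

\paragraph{Closed forms.}
With $G=xq_--yq_+$ we have
\[
F_8^A=\frac{(x-y)u}\tau-\frac{G-\sh(x-y)}t\Big(1-\frac{2\kappa}\tau\Big)
+\frac{uG/\tau-(1-\rho)\lambda}{1-u}.
\]
We substitute $\lambda(x-y)=2t-\sigma+\rho E$ and
$\lambda G=\sigma t-2\sh+\rho\sh A$. Partial fractions then give
$\lambda F_8^A=c_0+c_1/t+c_2/\tau$. At fixed $\rho$ we have $\lambda\,dx=dt$,
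with $q_+(1-\rho P_-)\le t\le q_-(1-\rho P_+)$, and (\ref{W8}) follows.

Both $W_8$ and $\partial_\rho W_8$ stay bounded as $\sh\to0$, so this limit can
be taken inside the integrals. With $v=1-x$,
\[
P_+=1,\quad P_-=u,\quad\lambda=1-u,\quad\tau=u+v-uv,\quad
F_8^A=(2-3y)\frac u\tau-2+\rho .
\]
The integrals at fixed $v$ are
\begin{equation}\label{rhoint}
-\eta\int_0^vd\rho\,\rho^{-1-\eta}\{1,\,y,\,\rho\}
=v^{-\eta}\Big\{1,\;\frac v{1-\eta},\;-\frac{\eta v}{1-\eta}\Big\}.
\end{equation}
Define $m_{ij}=\int_0^1\!\int_0^1du\,dv\,u^{i-\eta}v^{j-\eta}/\tau=m_{ji}$. The
left-hand side of (\ref{gen}) is $2e^{\eta L_\mu}\sin(\pi\eta)/(\pi\eta)$ times
\[
2(m_{10}-m_{20})-\frac{3(m_{11}-m_{21})}{1-\eta}
-\frac{4-\eta}{(1-\eta)^2(2-\eta)^2}.
\]
These integrals satisfy
\begin{gather*}
2m_{10}-m_{11}=\frac1{(1-\eta)^2},\qquad
m_{20}+m_{11}-m_{21}=\frac1{(1-\eta)(2-\eta)},\\
(2-\eta)(m_{11}-m_{21})=(1-\eta)(m_{20}-m_{21}).
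\end{gather*}
The first two relations follow by cancelling $\tau$. The third follows by
partial integration with $(1-u)\partial_u-(1-v)\partial_v$, which annihilates
$\tau$. They express everything through $m_{11}$. Expanding $1/\tau$ in
$(1-u)(1-v)$ shows that $m_{11}=m(\eta)$, which proves (\ref{gen}). The values
$m(0)=2\zeta_2-3$ and
\[
m'(0)=2\sum_{j\ge1}\frac{1}{j^2(j+1)^2}\sum_{i=2}^{j+1}\frac1i
=8\zeta_3-2\zeta_2-6
\]
give (\ref{t01}). For $F_7$ the exchanged term vanishes at $\sh=0$.
Eq.~(\ref{B7}) then follows from (\ref{rhoint}) and
\begin{equation}\label{logint}
\int_0^1dv\,\frac{\ln v}\tau=-\frac{\Li(1-u)+\frac12\ln^2u}{1-u},\qquad
\int_0^1dv\,\frac{\ln v}{\tau^2}=\frac{\ln u}{u(1-u)} .
\end{equation}

\paragraph{Comparison with earlier results.}
We first test the amplitudes on $b\to X_s\gamma$, where the photon energy
fraction is $1-u$. Contracting with $M_7$ instead of $M_9$ in (\ref{Fdef}), we
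find at $\sh=0$
\[
\tfrac12\sum M_8M_7^*=-\frac{2(v-\kappa)}\tau-(1-u)y,\qquad
\tfrac12\sum M_wM_7^*\Big|_{\kappa=0}=\frac{w^2}4 .
\]
By (\ref{rhoint}), the first expression gives the $O_7$--$O_8$ photon spectrum.
Relative to the lowest-order width, it is
$(4\alpha_s/9\pi)(\tilde C_8/\tilde C_7)\sum_na^n\partial_\eta^n$, at $\eta=0$,
of
\[
\frac{\sin\pi\eta}{\pi\eta}\Big(\frac{e^{L_\mu}}u\Big)^\eta
\Big[2(1-u)\Big(1+\frac{\eta u}{1-\eta}\Big)\int_0^1dv\,\frac{v^{1-\eta}}\tau
+\frac{(1-u)^2}{(1-\eta)(2-\eta)}\Big].
\]
With (\ref{logint}), the terms $n=0$ and $n=1$ reproduce the functions
$a_1^{78}$ and $a_2^{78}$ of \cite{LLMW} exactly. The second expression gives
the relative correction
\[
\frac{2\alpha_s}{9\pi}\frac{\bar C}{\tilde C_7}
\int_0^1dw\,w(1-w)\,\Re\,\bar\Delta_{23}.
\]
This agrees in sign and magnitude with the $\sh\to0$ limit of Eqs.~(22) and (24)
of \cite{AAGW2}. In addition, the $1/u$ terms of $\frac23B_0[F_7]$ and
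$\frac16B_1[F_7]$ at $\mu=m_b$ equal those of $a_1^{77}$ and $a_2^{77}$ in
\cite{LLMW}, as required by soft-collinear universality.

We now compare with \cite{AAHP}. At $\rho=0$ we have
$\lambda\,du\,dx=d\sigma\,dw$, with $\sh\le w\le1$,
$w+\sh/w\le\sigma\le1+\sh$ and $\tau=1+w-\sigma$. The kernels become
\begin{align*}
4\lambda F_w^A&=\sh(2\sigma-2-w-\sh)+\frac{(w-\sh)^2(2-w)}\tau,\\
2\lambda F_s^A&=2\sigma^2-(2+2w+\sh)\sigma+w^2+2w(1+\sh)-3\sh
+\frac{2(w-\sh)(1-w)}\tau .
\end{align*}
They are integrated with $\int d\sigma/\lambda=\ln(\sigma+\lambda)$ and
\[
\int\frac{d\sigma}{\lambda\tau}
=\frac1{\lambda_w}\ln\frac{(1+w)\sigma-4\sh+\lambda_w\lambda}\tau,\qquad
\lambda_w=\sqrt{(1+w)^2-4\sh}.
\]
Write the expression in braces in Eq.~(11) of \cite{AAHP} as
$X_{23}\bar\Delta_{23}-X_{27}\bar\Delta_{27}$. We find, term by term,
$4\int d\sigma\,F_w^A=\sh(X_{23}-X_{27})$ and $4\int d\sigma\,F_s^A=-X_{27}$.
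Consequently
\begin{equation}
t_{210}^{(0)}=-\int_{\sh}^1dw\,
\frac{\sh\,(X_{23}\bar\Delta_{23}-X_{27}\bar\Delta_{27})}{(w-\sh)(1-\sh)^2},
\end{equation}
which is the result of \cite{AAHP} with the opposite sign. Similarly, Eq.~(10)
of \cite{AAHP} gives $t_{810}(0)=23/2-\pi^2$, opposite to (\ref{t01}).

This difference cannot come from a convention for $z$ or $\gamma_5$. Such a
convention multiplies all terms of $N$, including (\ref{Born}), by the same
factor. What matters is the sign of the $O_8$ and $O_2$ amplitudes relative to
that of $O_7$, and the two tests above confirm both signs. We conclude that the
finite terms in Eq.~(9) of \cite{AAHP}, as printed, must be reversed in sign.

\paragraph{Numerical size.}
We evaluate the closed forms at $\sh=0$ and $\mu=m_b$. We take
$\alpha_s=0.215$, $\tilde C_7=-0.321$ and $\tilde C_8=-0.154$ from \cite{AAHP},
and $\beta_0=9$, so that $a=0.154$. Eq.~(\ref{t01}) gives
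\[
t_{810}^{(0)}(0)=-1.630,\qquad t_{810}^{(1)}(0)=-7.513 .
\]
The second-order term is thus 71\% of the first. Relative to (\ref{Born}), the
$O_8$ bremsstrahlung increases $|N(0)|$ by $0.59\%$ at ${\cal O}(\alpha_s)$ and
by a further $0.42\%$ at ${\cal O}(\alpha_s^2\beta_0)$. At $u=0.1$,
Eq.~(\ref{B7}) gives $B_0[F_7]=19.0$ and $B_1[F_7]=105.1$. At this point the
${\cal O}(\alpha_s^2\beta_0)$ term raises the hadronic mass distribution of the
asymmetry by 85\%. The functions $t_{210}^{(n)}$ with $n\ge1$ are fully
specified by (\ref{F2}) and (\ref{tn}), but we have not evaluated them
numerically.

In summary, we have obtained the bremsstrahlung corrections to the
forward-backward asymmetries in $b\to X_s\ell^+\ell^-$ at every order
$\alpha_s^{n+1}n_f^n$, and corrected the sign of the finite first-order terms.
The dependence on a hadronic mass cut is now complete at this accuracy. The
asymmetry without a cut also requires the virtual corrections of the same order.

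\end{document}
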